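# The price of committee monotonicity is logarithmic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A voting rule is committee monotone if enlarging the committee never unseats a winner. We determine how proportional such a rule can be in approval elections. A cohesive group entitled to ℓ seats can be guaranteed ℓ − Θ(log ℓ) representatives on average, and no more. The best previous guarantee valid for all committee sizes was (ℓ − 1)/2. We also prove that no committee monotone rule is core stable, even in approval-based apportionment, where the optimal additive relaxation of the core is again logarithmic. Finally, sequential PAV guarantees 5ℓ/9 − 1 for every committee size. The positive results use sequential Thiele rules, whose rankings can be read as equilibria of strategic cost selection: each candidate quotes the highest price at which its supporters would still fund it.

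## 1. Introduction

There are n voters and a finite set of candidates. Voter i approves the set $A_i$, candidate c has supporters $N_c$, and $u_i(W)=|A_i\cap W|$. A rule is *committee monotone* if its committees of sizes 1, 2, … satisfy $W_1\subset W_2\subset\cdots$. Equivalently, they are the prefixes of one ranking. We write $H_j=1+\frac12+\dots+\frac1j$ and $x_+=\max(x,0)$.

Fix a committee size k.

- A group S is *ℓ-cohesive* if $|S|\ge \ell n/k$ and its members approve at least ℓ common candidates.
- *Extended justified representation* (EJR) requires some member of each such group to have utility at least ℓ [1].
- A rule has *proportionality degree* at least f if every ℓ-cohesive group has average utility at least f(ℓ), in every election and for every k [7].
- A committee W is *core stable* if there is no nonempty group S and set T with $|T|\le k|S|/n$ such that $u_i(T)>u_i(W)$ for all $i\in S$ [1].

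In a *party-approval* election, also called approval-based apportionment [4], the candidates form parties. Candidates of one party have the same supporters, and every party has more candidates than there are seats.

### Previous results

Without monotonicity, the optimal degree is ℓ − 1, attained by Proportional Approval Voting (PAV) [2]. Becker, Greger and Peters recently proved that a core-stable committee always exists [3].

Much less was known with monotonicity. Skowron et al. [8] initiated the study of proportional rankings. Skowron [7] proved that sequential Phragmén has degree at least (ℓ − 1)/2, and that the factor 1/2 is tight for that rule. To our knowledge, no committee monotone rule was known to achieve a better factor. For sequential PAV he obtained about 0.7ℓ − 1 for k ≤ 200 by computation. The case of unbounded k remained open (see [6]).

For party-approval elections, Brill et al. [4] gave a core-stable rule, and a different rule satisfying EJR and committee monotonicity. This left open whether the core is compatible with committee monotonicity. Sequential Phragmén is known to approximate the core within a factor 2 in coalition size (see the related work in [3]).

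### New results

**Theorem 1.** There is a polynomial-time committee monotone rule with the following properties for every k.

(a) If $|S|\ge \ell n/k$ and all members of S approve a common unelected candidate, then their average utility exceeds
$$\ell-500\ln \ell-502 .$$
In particular, the rule has at least this proportionality degree.

(b) In a party-approval election, if $S\neq\emptyset$ and $|T|\le k|S|/n$, then some $i\in S$ has
$$u_i(T)<u_i(W_k)+2+500H_{u_i(W_k)+1}.$$

**Theorem 2.** For every integer D ≥ 0 there are an integer $L=e^{O(D+1)}$ and a party-approval election in which every ranking has both of the following defects.

(a) For some $k\le L^2$ and $\ell\le L$, an ℓ-cohesive group has average utility less than ℓ − D in $W_k$.

(b) For some $k\le L^2$, there are $S\ne\emptyset$ and T with $|T|\le k|S|/n$ such that $u_i(T)>u_i(W_k)+D$ for all $i\in S$.

Together these theorems give the following.

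**Corollary.**

1. No committee monotone rule is core stable, even on party-approval elections.
2. The least D for which a committee monotone rule has degree at least ℓ − D for all ℓ ≤ L is Θ(log L). So degree ℓ − O(log ℓ) is attainable and ℓ − o(log ℓ) is not.
3. In party-approval elections, the least additive relaxation of the core that a committee monotone rule can guarantee for all k ≤ K is Θ(log K).

The constants are not optimized, and Theorem 1 overtakes (ℓ − 1)/2 only near ℓ = 10⁴. The same method applied to a classical rule beats that bound for every ℓ ≥ 10.

**Theorem 3.** Sequential PAV has proportionality degree at least 5ℓ/9 − 1, with no restriction on k.

## 2. Ranking by equilibrium prices

Faliszewski et al. [5] study participatory budgeting in which each project raises its own cost as far as it can while still being funded. In their equilibrium for the Method of Equal Shares, the most popular project takes all its supporters' money, the next takes all that its supporters have left, and so on.

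Sequential Thiele rules have a similar description in elections that have no costs. Equilibrium prices do not depend on k, so they define a ranking. The difference is that voters release their money in instalments.

Fix instalments $w_1\ge w_2\ge\dots\ge0$. Given a set W of funded candidates, the *offer* to c is
$$\pi(c\mid W)=\sum_{i\in N_c}w_{u_i(W)+1}.$$
Each candidate quotes a price. Candidates are examined in decreasing order of their quotes, with a fixed tie-breaking order. A candidate is funded, and earns its quote, if the current offer covers the quote.

Construct a profile greedily, starting from $W_0=\emptyset$. Let $c_r\notin W_{r-1}$ maximize $\pi(\cdot\mid W_{r-1})$, with the same tie-breaking. It quotes $p_r=\pi(c_r\mid W_{r-1})$, and $W_r=W_{r-1}\cup\{c_r\}$. Offers only decrease, so $p_1\ge p_2\ge\cdots$.

This profile is a Nash equilibrium. All candidates are funded, so lowering a quote does not help. Suppose c raises its quote to p and is now examined immediately after $W_r$. It is funded only if $p\le\pi(c\mid W_r)\le p_{r+1}\le p$. But then c lost a tie to $c_{r+1}$, which would therefore be examined before c, a contradiction.

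For a budget B and $w=(B/n,0,0,\dots)$, this is the equilibrium of [5, Theorem 2] with zero delivery costs. In general the ranking is that of the sequential Thiele rule with weights w. The choice $w_j=1/j$ gives sequential PAV.

Our goal is to bound $rp_r$. We do so by counting the candidates that can charge more than a given price. The next lemma, a dual-fitting argument, reduces this count to an inequality about one voter.

Call a pair (s, y) with $0<s<y\le1$ a *window*. Let $0<\theta\le1$. Let Ω be a nonnegative measure on windows such that, for every $t\in(0,\theta)$, we have $\Omega\{s<t\}<\infty$ and
$$\int_{s<t<y}(y-t)\,d\Omega=t. \tag{1}$$
A *history* is a finite sequence $0<t_1\le\dots\le t_m<\theta$. For a history, define
$$\omega(s)=w_{1+|\{j:\,t_j\le s\}|},\qquad F_j=\int_{s<t_j<y}\big(yw_j-s\,\omega(s)\big)\,d\Omega .$$
Note that $F_j$ depends only on $t_1,\dots,t_j$.

**Lemma 4.** If $\sum_jF_j\le\kappa$ for every history, then $rp_r\le \kappa n/\theta$ for every r.

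*Proof.* Fix λ > 0 and give $c_r$ the *time* $\lambda/p_r\in(0,\infty]$. Times are nondecreasing along the ranking. The times below θ of the candidates approved by voter i form a history, with associated function $\omega_i$.

Let c have time t < θ. For $i\in N_c$, say that c is the $j(i)$-th candidate in the ranking that i approves. Then $\sum_{i\in N_c}w_{j(i)}=\lambda/t$.

Let s < t. After all candidates of time at most s have been funded, the largest remaining offer is below λ/s. Hence $\sum_{i\in N_c}s\,\omega_i(s)\le\lambda$, and
$$\sum_{i\in N_c}\big(yw_{j(i)}-s\,\omega_i(s)\big)\ge\lambda\,\frac{y-t}{t}.$$
Integrate over the windows with s < t < y. By (1), the right side integrates to λ. Now sum over all candidates of time below θ and regroup by voter:
$$\lambda\cdot|\{r:p_r>\lambda/\theta\}|\le\kappa n .$$
If $p_r>0$, let λ increase to $\theta p_r$. If $p_r=0$ there is nothing to prove. ∎

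## 3. Proof of Theorem 1

Use the instalments
$$w_j=1/g_j,\qquad g_j=j+1+500H_j .$$
They are rationals of polynomial bit length, so the ranking is computable in polynomial time.

### 3.1 The measure

Take θ = 1. Writing h = 1 − s, put
$$a(s)=h^{-1/2}-1,\qquad b(s)=h^{-2}-h^{-3/2}.$$
Both vanish at s = 0, and
$$a'=\tfrac12h^{-3/2}\ge\tfrac12,\qquad b'=2h^{-3}-\tfrac32h^{-5/2}>0 .$$
Let Ω be the sum of the measure $a'(s)\,ds$ on the line y = 1 and the measure $2b'(s)\,ds\,dy$ on $\{0<s<y<1\}$. Condition (1) holds because
$$a(t)(1-t)+b(t)(1-t)^2=t.$$

We need two more properties. By (1) and integration by parts,
$$\int_{s<t<y}(y-s)\,d\Omega=t+\int_0^ta+2(1-t)\int_0^tb\le1+1+2=4. \tag{2}$$
Also, the s-marginal of $(y-s)\,d\Omega$ has density
$$e(s)=ha'+h^2b'=\frac2h-\frac1{\sqrt h}\le\min\Big\{\frac2h,\;2a'(s)\Big\}, \tag{3}$$
where the second bound follows from $2\sqrt h-h\le1$.

### 3.2 The one-voter inequality

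**Lemma 5.** Every history satisfies $\sum_jF_j\le1$.

The proof compares the sum with an integral equal to 1. Discreteness causes an error of order $(\log g_m)/g_m$. The term $500H_j$ in $g_j$ creates enough slack to absorb it.

*Proof.* **Step 1: the last purchase.** For $s<t_j$ we have $\omega(s)\ge w_j$. Write $yw_j-s\omega=(y-s)w_j-s(\omega-w_j)$. Then (2) gives
$$F_j\le4w_j-\int_0^{t_j}s\,(\omega(s)-w_j)\,a'(s)\,ds\le 4w_j. \tag{4}$$
Deleting a last entry with $F_m\le0$ does not decrease the sum, so we may assume $F_m>0$. If m ≤ 125, the sum is at most 4m/500 ≤ 1. So assume m > 125, and put
$$G=g_m>2500,\qquad t=t_{m-1}.$$
By (4),
$$F_m\le\frac4G,\qquad \int_0^{t}s\Big(\omega(s)-\frac1G\Big)a'(s)\,ds\le\frac4G. \tag{5}$$
For s < t we have $\omega(s)-1/G\ge w_{m-1}-w_m\ge G^{-2}$. Moreover,
$$\int_0^tsa'(s)\,ds=(1-t)^{-1/2}+(1-t)^{1/2}-2.$$
Hence (5) yields
$$(1-t)^{-1/2}\le4G+2\le5G. \tag{6}$$

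From now on, ω refers to the shortened history $t_1,\dots,t_{m-1}$. This changes neither its values on (0, t) nor $F_1,\dots,F_{m-1}$. On (0, 1), the function ω is nonincreasing and $1/G\le\omega\le1/500$.

**Step 2: one window.** Define
$$V(s,y)=\sum_{j<m:\ s<t_j<y}\big(yw_j-s\omega(s)\big),$$
so that $\sum_{j<m}F_j=\int V\,d\Omega$. For ξ ≥ s, put
$$\sigma_s(\xi)=\begin{cases}500\,s\omega(s)/\xi&\text{if }\xi\le s\omega(s)G,\\ 1&\text{otherwise.}\end{cases}$$
In both cases $500\,s\omega(s)/\xi\le\sigma_s(\xi)\le1$. We claim that
$$V(s,y)\le(y-s)\,\omega(s)\mathbf 1_{s<t}+\int_s^y\Big(\frac y\xi-1\Big)\big(1-\sigma_s(\xi)\big)\,d\xi. \tag{7}$$

This is clear if the sum defining V is empty. Otherwise s < t, and the sum runs over consecutive indices $j_0,\dots,j_1$ with $\omega(s)=w_{j_0}$. Put $\xi_j=s\omega(s)g_j$. Then $\xi_{j_0}=s$ and $\xi_{j_1}\le s\omega(s)G$.

The term with index $j_0$ equals $(y-s)\omega(s)$. For $j>j_0$, the term equals $s\omega(s)(y/\xi_j-1)$, while $\xi_j-\xi_{j-1}=s\omega(s)(1+500/j)$. So this term is at most
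$$\Big(1-\frac{500}{j+500}\Big)\int_{\xi_{j-1}}^{\xi_j}\Big(\frac y\xi-1\Big)_+d\xi .$$
Since $g_{j-1}\ge j+500$, every ξ in this interval satisfies
$$\frac{500}{j+500}\ge\frac{500}{g_{j-1}}=\frac{500\,s\omega(s)}{\xi_{j-1}}\ge\sigma_s(\xi).$$
Summing over j proves (7).

By Tonelli's theorem and (1),
$$\int\!\!\int_s^y\Big(\frac y\xi-1\Big)d\xi\,d\Omega=\int_0^1\frac1\xi\int_{s<\xi<y}(y-\xi)\,d\Omega\,d\xi=1 .$$
Integrate (7), keeping the negative σ term only on the windows with y = 1 and s ≤ 1/4. Since $a'\ge1/2$, we get
$$\sum_{j<m}F_j\le1+\int_0^t\omega e-\frac12\int_0^{1/4}Q,\qquad\text{where } Q(s)=\int_s^1\Big(\frac1\xi-1\Big)\sigma_s(\xi)\,d\xi. \tag{8}$$

**Step 3: the error.** Split
$$\omega=\frac1G+s\Big(\omega-\frac1G\Big)+(1-s)\Big(\omega-\frac1G\Big).$$
Apply (3) to all three parts, together with (6) for the first and (5) for the second. This gives
$$\int_0^t\omega e\le\frac{4\ln(5G)}G+\frac8G+2\int_0^1\omega\le\frac{4\ln(5G)+8}G+8\int_0^{1/4}\omega. \tag{9}$$

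**Step 4: the slack.** Let s ≤ 1/4. The lower bound on $\sigma_s$ gives
$$Q(s)\ge500\,\omega(s)(1-s+s\ln s)\ge200\,\omega(s). \tag{10}$$
If $s\omega(s)G\le1/2$, then $Q(s)\ge\int_{1/2}^1(1/\xi-1)\,d\xi>0.19$. Otherwise (10) gives $Q(s)\ge100/(sG)$. In both cases $Q(s)\ge0.19\min\{1,500/(sG)\}$.

Put $z=\ln(G/2000)$, so that z > 0.2. Integrating the last bound gives
$$\int_0^{1/4}Q\ge\frac{95(1+z)}G .$$
By (10), we also have $8\int_0^{1/4}\omega\le0.04\int_0^{1/4}Q$. Combining these with (5), (8) and (9),
$$\sum_{j\le m}F_j-1\le\frac{12+4\ln(5G)}G-0.46\int_0^{1/4}Q\le\frac{49+4z-43.7(1+z)}G<0 .\qquad ∎$$

### 3.3 From prices to representation

Lemmas 4 and 5 give $p_{k+1}\le n/(k+1)$. Writing $u_i=u_i(W_k)$, we obtain
$$\sum_{i\in N_c}\frac1{g_{u_i+1}}<\frac nk\qquad\text{for every }c\notin W_k. \tag{11}$$
The remaining deductions follow the arguments used for PAV in [2, 4].

For (a), let $\bar u$ be the average utility of S. By (11), the average of $1/g_{u_i+1}$ over S is below 1/ℓ. So the average of $g_{u_i+1}$ exceeds ℓ. Using $H_j\le1+\ln j$ and concavity of the logarithm,
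$$\ell<\bar u+502+500\ln(\bar u+1).$$
This gives the claimed bound if $\bar u+1\le\ell$, and the bound is trivial otherwise. Finally, an ℓ-cohesive group with no unelected common candidate has average utility at least ℓ.

For (b), every party has an unelected candidate, so (11) holds for all c. We may assume T is nonempty. Summing (11) over $c\in T$ gives
$$\sum_{i\in S}\frac{u_i(T)}{g_{u_i+1}}<\frac{|T|\,n}k\le|S|.$$
Hence some $i\in S$ has $u_i(T)<g_{u_i+1}$. ∎

## 4. Proof of Theorem 2

The election has large parties with independent supporters, and slightly smaller parties on every possible set of voters. Electing only large parties makes utilities fluctuate, and the voters who fall behind then form a small party with a justified complaint. The ranking must therefore keep electing small parties. Each such seat wastes a little total utility, and monotonicity makes the waste permanent.

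### 4.1 The election

Put
$$J=\big\lceil(D+2)e^{1000(D+5)}\big\rceil,\qquad R=500J^2,\qquad L=JR,\qquad K=L^2 .$$
The voter set is $\{1,\dots,L\}^{L^5}\times\{1,\dots,R\}$. We give it the uniform distribution and view utilities as random variables. Every party has more than K candidates.

- For each $\alpha\le L^5$ there is a *large* party. It is supported by the set $B_\alpha$ of voters whose α-th coordinate is 1. These events are independent, each with probability 1/L.
- For each set of voters of probability exactly $q=(1-1/R)/L$, there is a *small* party with exactly these supporters. Note that qn is an integer.

Fix a ranking. Let $U_k$ be a random voter's utility for $W_k$, and let $\ell_k=\lfloor qk\rfloor$.

Suppose that $\Pr(U_k<\ell_k-D)\ge q$ for some k ≤ K. Then all supporters of some small party have utility below $\ell_k-D$. They are $\ell_k$-cohesive, with $1\le\ell_k\le L$, and they can afford $\ell_k$ candidates of that party. Both (a) and (b) follow. So assume from now on that
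$$\Pr(U_k<\ell_k-D)<1/L\qquad\text{for all }k\le K. \tag{12}$$

### 4.2 Accumulated waste

We use the seminorm
$$\|X\|=\mathbb E|X-\mathbb EX|=2\,\mathbb E(\mathbb EX-X)_+ .$$
Since $\mathbb EU_k\le k/L\le L$, assumption (12) gives
$$\|U_k\|\le2\,\mathbb E\Big(\frac kL-U_k\Big)_+\le2\Big(\frac k{RL}+D+2\Big).$$
Therefore
$$\|U_k\|\le4j\qquad\text{whenever }D+2\le j\le J\text{ and }k\le jRL. \tag{13}$$

**Lemma 6.** Let X be the utility from any r candidates of large parties, and let $v=(r/L)(1-1/L)$. If v ≥ 1, then $\|X\|\ge\sqrt v/2$.

*Proof.* X is a sum of independent Bernoulli(1/L) variables with positive integer coefficients adding up to r.

Replacing a term mξ by a sum $\xi_1+\dots+\xi_m$ of fresh independent copies does not increase the seminorm. Indeed, if Y is the sum of the other terms, then $Y+\sum_l\xi_l$ is the average of the variables $Y+m\xi_l$, each of which is distributed as $Y+m\xi$. So we may assume that X is binomial with variance v.

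Its fourth central moment is at most $3v^2+v\le4v^2$. Hölder's inequality now gives $v\le\|X\|^{2/3}(4v^2)^{1/3}$, which is the claim. ∎

**Lemma 7.** $\mathbb EU_K\le L-D-5$.

*Proof.* Fix an integer j with $D+2\le j\le J$. The positions $(j-1)RL+1,\dots,jRL$ contain $\lfloor J^2/j^2\rfloor\ge J^2/(2j^2)$ disjoint blocks of $500j^2L$ consecutive positions. We claim that each block contains more than jL candidates of small parties.

Suppose a block contains at most jL of them. Let Z and X be the utilities from its small-party and large-party candidates, respectively. Then $\|Z\|\le2\,\mathbb EZ\le2j$. The sum X + Z is a difference of two variables covered by (13), so $\|X\|\le10j$. But the block contains at least $499j^2L$ candidates of large parties. Lemma 6 applies with $v>400j^2$ and gives $\|X\|>10j$, a contradiction.

Since K = JRL, the number of small-party candidates in $W_K$ is therefore at least
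$$\sum_{j=D+2}^J\frac{LJ^2}{2j}\ge\frac{LJ^2}2\ln\frac J{D+2}\ge RL(D+5).$$
A candidate of a large party contributes 1/L to $\mathbb EU_K$, and a candidate of a small party contributes 1/(RL) less. ∎

Write $U=U_K$ for the rest of this section.

### 4.3 An underrepresented cohesive group

Let $\Lambda=L^{-4}\sum_\alpha\mathbf 1_{B_\alpha}$. It has mean 1 and variance at most $L^{-4}=K^{-2}$. Since $0\le U\le K$,
$$L^{-5}\sum_\alpha\mathbb E[U\mid B_\alpha]=\mathbb E[U\Lambda]\le\mathbb EU+K\,\mathbb E|\Lambda-1|\le L-D-4 .$$
So some $B_\alpha$ has average utility below L − D. This group is L-cohesive for committee size K, which proves (a).

### 4.4 A blocking coalition

We build T from scratch. First take $(L-R)L$ candidates from distinct large parties, and let Y be the utility they provide. Then Y is binomial with mean L − R and fourth central moment at most $4L^2$.

Put $\beta=\ell_K-D=L-J-D$. Since $\beta-\mathbb EY\ge R/2$,
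$$\mathbb E(Y-\beta)_+\le\frac{4L^2}{(R/2)^3}=\frac{32}{500}<1 .$$
By (12), $\mathbb E(\beta-U)_+\le1$. Hence
$$\mathbb E(Y-U)_+\le2. \tag{14}$$

Put $P=(R-1)L$, and let S be the set of voters with $U+D+1\le P$. By Lemma 7, voters outside S have $U-\mathbb EU>(R-2)L$. By (13), $\mathbb E(U-\mathbb EU)_+\le2J$. Markov's inequality gives
$$\Pr(S)\ge1-\frac{2J}{(R-2)L}\ge1-\frac1L. \tag{15}$$

Define each voter's remaining demand by $d=(U+D+1-Y)_+\mathbf 1_S$. It is an integer between 0 and P. By Lemma 7 and (14),
$$\mathbb Ed\le\mathbb E(U+D+1-Y)+\mathbb E(Y-U)_+\le R-2<Pq .$$

Make a list in which each voter i appears $d_i$ times consecutively, and deal its entries cyclically into P sets. No set receives a voter twice, because $d_i\le P$. No set receives more than qn voters, because $\sum_id_i\le Pqn$. Enlarge each set to exactly qn voters, and add a new candidate of the corresponding small party to T.

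Every $i\in S$ now has $u_i(T)\ge Y_i+d_i\ge u_i(W_K)+D+1$. By (15),
$$|T|=(L-R)L+P=K(1-1/L)\le K|S|/n .$$
This proves (b). ∎

## 5. Proof of Theorem 3

Take $w_j=1/j$ and θ = 2/3. Let Ω be the measure $(1-s)^{-2}ds$ on the line y = 1, which satisfies (1). We show that every history has $\sum_jF_j\le6/5$.

Consider a history of length m ≥ 1, and put M = m + 1 and $x_j=(j+1)/M$. For $0\le u<m$, telescoping gives
$$\sum_{j=u+1}^m\Big(\frac1{u+1}-\frac1j\Big)=\sum_{j=u+1}^m\frac{m-j}{j(j+1)}.$$
Taking $u=|\{j:t_j\le s\}|$, we get
$$\sum_{j:\,t_j>s}\Big(\frac1j-s\omega(s)\Big)=\sum_{j:\,t_j>s}\frac1j\Big(1-\frac s{x_j}\Big).$$
Pass to positive parts and integrate:
$$\sum_jF_j\le C_M:=\frac1M\sum_{j=1}^{M-1}\Big(1+\frac1j\Big)\varphi(x_j),\qquad \varphi(x)=\frac1{x^2}\int_0^{2/3}\frac{(x-s)_+}{(1-s)^2}\,ds .$$

For x ≤ 2/3 we have $\varphi(x)=(-\ln(1-x)-x)/x^2$, which is increasing. In particular $\varphi(2/5)<0.70$ and $\varphi(1/2)<0.78$. For x ≥ 2/3 we have $\varphi(x)=(2x-\rho)/x^2\le1/\rho$, where $\rho=2-\ln3$. Thus $\varphi<1.11$ everywhere. For small M this gives
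$$C_2=\ln3,\qquad C_3=2\ln3-1,$$
$$C_4\le\frac{2(0.78)+\frac{17}6(1.11)}4,\qquad C_5\le\frac{2(0.70)+\frac{49}{12}(1.11)}5 .$$
All four values are below 1.2.

For M ≥ 6, the coefficients 1 + 1/j sum to $M-1+H_{M-1}\le1.22M$. Those with $x_j\le1/2$ sum to at least $\lfloor M/2\rfloor+1/2\ge M/2$. Hence
$$C_M\le1.11\cdot1.22-0.33/2<1.2 .$$

Lemma 4 now gives $p_{k+1}\le\frac95\cdot\frac n{k+1}$. If an ℓ-cohesive group has an unelected common candidate, the average of $1/(u_i(W_k)+1)$ over the group is below 9/(5ℓ). By convexity, its average utility exceeds 5ℓ/9 − 1. Otherwise its average utility is at least ℓ. ∎

## 6. What remains open

We have determined the order of the loss caused by committee monotonicity, but not its leading constant. The election in Theorem 2 is very large, and we do not know the smallest election that admits no core-stable ranking.

Theorem 1 gives a committee monotone rule satisfying EJR up to an additive O(log ℓ). Our results do not decide whether exact EJR is compatible with committee monotonicity in general elections.
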